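\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bF}{\overline{F}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}

\begin{document}

\title{Minimax estimation of a heavy-tailed renewal reward process from macroscopic data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
One path of a renewal reward process in $\R^d$ with heavy-tailed waiting times is observed with step $\Delta$ over $[0,T]$. We determine the minimax risk for the estimation of its jump density, up to constants, for every $0<\Delta\le T$. The effective sample size is the number of sampling intervals that contain a single jump, divided by a truncated Green function of the underlying random walk. In contrast with the compound Poisson case, the whole jump density can be recovered at a polynomial rate when $\Delta$ is a power of $T$, and the critical power depends on whether the walk is recurrent. For subdiffusive processes with power-law waiting times, consistent estimation is possible if and only if $\Delta=o(T^{2/5})$ for centred jumps on the line, and if and only if $\Delta=o(T^{1/2})$ in the transient case. The optimal rate is attained without a parametric model for the waiting times, provided the mean square jump is known.
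\end{abstract}

\noindent\textbf{AMS 2020 subject classifications:} 62G07, 62M09, 62C20, 60K05, 60K50.\\
\noindent\textbf{Keywords:} Renewal reward process, Continuous time random walk, Anomalous diffusion, Decompounding, Macroscopic regime, Minimax rates.

\section{Introduction}

\subsection{Motivation and statistical setting}

A renewal reward process, or continuous time random walk \cite{MW}, describes a particle that rests for random times and moves by random jumps. With heavy-tailed resting times it is a basic model of anomalous diffusion. Measurements are often much coarser than the motion, so that an observed displacement is typically the sum of very many jumps. The scaling limits of the process (see for instance Meerschaert and Scheffler \cite{MS}) suggest that only the first two moments of the jump law are then visible. We ask whether the law itself can be recovered, and how fast.

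Let $J_1,J_2,\dots$ be independent waiting times with density $\tau$ on $(0,\infty)$ and tail $\bF(t)=\PP(J_1>t)$. Let $\xi_1,\xi_2,\dots$ be independent jumps with density $f$ on $\R^d$, independent of the $J_i$. Put $T_k=J_1+\dots+J_k$ and $S_k=\xi_1+\dots+\xi_k$, with $T_0=0$ and $S_0=0$, and define
$$R_t=\sum_{k\ge1}\ind_{\{T_k\le t\}},\qquad X_t=S_{R_t}.$$
The process starts at a renewal, since it has no stationary version when $\E[J_1]=\infty$. For $T\ge4$ and $0<\Delta\le T$ we observe
\begin{equation}\label{data}
\big(X_\Delta,X_{2\Delta},\dots,X_{\lfloor T/\Delta\rfloor\Delta}\big),
\end{equation}
and we estimate $f$ in $L_2(\cD)$, where $\cD\subset\R^d$ is compact with nonempty interior. Following Duval and Hoffmann \cite{DH}, the regime is called \emph{microscopic}, \emph{intermediate} or \emph{macroscopic} according as $\Delta$ tends to $0$, to a positive limit or to infinity with $T$. We fix constants $A\ge1$, $A_1,A_2,\ldots>0$, $s>0$ and $M\ge1$.

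\begin{assumption}\label{ass tau}
The density $\tau$ belongs to the class $\cT$ of densities that are smooth on $[1,\infty)$ and satisfy $\bF(1)\ge1/A$ and, for $t\ge1$ and $j\ge1$,
$$\frac1A\le\frac{t\,\tau(t)}{\bF(t)}\le A,\qquad t^j|\tau^{(j)}(t)|\le A_j\tau(t).$$
\end{assumption}

\begin{assumption}\label{ass f}
The density $f$ belongs to the class $\cF=\cF(s,M)$ of densities on $\R^d$ with $f(x)\le Me^{-|x|/M}$ and Sobolev norm $\|f\|_{H^s}\le M$.
\end{assumption}

Assumption \ref{ass tau} says that the hazard rate is of order $1/t$, and puts no constraint on the shape of $\tau$ on $(0,1)$. The mean may be finite or infinite. Pareto, one-sided stable and Mittag-Leffler laws satisfy it with suitable constants. We write $b_f=\E[\xi_1]$ and $v_f=\E[|\xi_1|^2]$.

Duval \cite{Du} estimates $f$ at the optimal rate, up to logarithms, when $\Delta\to0$ polynomially. Unless $T\Delta^2$ is bounded, she assumes that $\tau$ is light-tailed and known up to one parameter. She leaves open both the removal of the parametric assumption and the other regimes, and singles out the macroscopic one for its applications. Comte and Duval \cite{CD} estimate $\tau$ for a renewal process without rewards. Recovering $f$ from random sums is called decompounding. It is studied for Poisson counts by Buchmann and Gr\"ubel \cite{BG} and van Es \emph{et al.} \cite{vE}, and for counts with a known law by B{\o}gsted and Pitts \cite{BP} and Belomestny \emph{et al.} \cite{BMP}. The results on jump densities in the macroscopic regime that we know of concern compound Poisson processes, and they are mostly negative. Duval and Kappus \cite{DK} obtain consistency for steps of order at most $\log T$, while Duval \cite{Du14} shows that it is lost for steps growing like a power of $T$.

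\subsection{Our Results}

For $t>0$, $x\ge1$ and $b\in\R^d$ define
$$\nu(t)=\frac1{\E[1\wedge(J_1/t)]}=\frac{t}{\int_0^t\bF},\qquad G_b(x)=\sum_{1\le k\le x}\frac{k^{-d/2}}{1+k|b|^2}.$$
The first quantity is the order of the number of jumps in $[0,t]$. The second is the order of the number of visits to the unit ball made in $x$ steps by a walk with drift $b$. For $\Delta\ge1$ put
\begin{equation}\label{N}
\cN=\cN(T,\Delta,\tau,b)=\frac{\nu(T)\,\bF(\Delta)}{\nu(\Delta)\,G_b(\nu(\Delta))},
\end{equation}
and for $\Delta<1$ let $\cN$ keep its value at $\Delta=1$. Theorems \ref{thm up} and \ref{thm low} show that, for all $0<\Delta\le T$, the minimax risk is of exact order
$$(1\vee\cN)^{-\alpha},\qquad\alpha=\frac{s}{2s+d}.$$
In particular, \emph{consistent estimation is possible if and only if $\cN\to\infty$.}

The upper bound holds if either $\tau$ or the single number $v_f$ is known. If neither is known, a burst of quick jumps cannot be told from one jump. We then recover $f$ at the same rate up to this ambiguity, that is, up to \emph{geometric compounding}
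$$f_q=\sum_{k\ge1}(1-q)q^{k-1}f^{\star k},\qquad 0\le q<1.$$

Formula \eqref{N} has a simple explanation. About $\nu(T)\bF(\Delta)$ nonzero increments follow a zero increment. In such an interval the motion restarts at a roughly uniform time, so the number of jumps is spread over about $\nu=\nu(\Delta)$ values, starting at $1$. Near the origin the increment has a density like $\nu^{-1}\sum_{m\le\nu}f^{\star m}$. There $f$ has weight $1/\nu$, and it sits on a smooth background of height $G_b(\nu)/\nu$. The squared signal-to-noise ratio of the sample is therefore $\cN$. That fractional diffusion fails to describe a continuous time random walk near the origin was observed by Barkai \cite{Barkai}. Our results show that this failure carries enough information to recover $f$.

Two points need work. For the upper bound, the weights of the $f^{\star m}$ are unknown and the compounding map need not be invertible. We show that slowly varying weights can be separated from $f$, because a wrong choice of weights creates a singularity of the characteristic function at $0$. For the lower bound, the increments are dependent, and revealing the jump times would remove the factor $G_b$. We reveal to each interval only the jumps outside it.

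Section \ref{sec up} constructs the estimator and Section \ref{sec low} gives the lower bounds. Power laws are worked out in Section \ref{sec ex}. A discussion follows in Section \ref{sec disc}, and the proofs are in Section \ref{sec proofs} and the Appendix.

\section{Estimation of $f$ in all regimes}\label{sec up}

\subsection{Preliminary on notation and norms}

The letters $c,C$ denote positive constants that may change from line to line. Unless otherwise stated they depend only on $d,s,M,\cD$ and the constants of $\cT$, and the same goes for $\asymp$ and $O(\cdot)$. We write $\varphi_g(u)=\int e^{iu\cdot x}g(x)dx$.

Let $w(x)=(1+|x|)^{-d}$. Let $\sk$ be an even function such that $\varphi_\sk$ is smooth, takes values in $[0,1]$, equals $1$ for $|u|\le1$ and vanishes for $|u|\ge2$. With $\sk_j=2^{jd}\sk(2^j\cdot)$, define for a finite signed measure $\varrho$
$$\|\varrho\|_*=\sup_{j\ge0}2^{-jd/2}\|w\,(\sk_j\star\varrho)\|_2 .$$
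This weighted Besov norm is finite for Dirac masses. Since $w(x)\le w(y)(1+|x-y|)^d$, Young's inequality gives $\|\varrho\|_*\le C\|w\varrho\|_2$ for functions. Minimum distance estimation in multiscale norms goes back to Nemirovski, see \cite{Nem}.

\subsection{Construction of the estimator}

\subsubsection*{Increments that follow a pause}

Let $\Delta\ge1$. We call $((i-1)\Delta,i\Delta]$ the $i$th \emph{cell}. Almost surely a cell is empty, \emph{i.e.} contains no jump, exactly when its increment is zero. A \emph{restart cell} is a nonempty cell that follows an empty one. For the $k$th restart cell, let $Y_k$ be its increment, $N_k$ its number of jumps, and $a_k\ge\Delta$ the time elapsed at its left endpoint since the last renewal. Let $\mathcal G_k$ be generated by the index of this cell and the jump times that precede it. For a summable sequence $p=(p_m)_{m\ge1}$ put
$$\bP_p[f]=\sum_{m\ge1}p_mf^{\star m},\qquad\nabla p_m=p_{m+1}-p_m.$$

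\begin{proposition}\label{prop law}
Given $\mathcal G_k$, the count $N_k$ has law $p(a_k)$ and $Y_k$ has density $\bP_{p(a_k)}[f]$, where
$$p_m(a)=\E\big[\Psi_a(T_{m-1})-\Psi_a(T_m)\big],\qquad\Psi_a(t)=\frac{\int_0^{(\Delta-t)_+}\tau(a+\theta)d\theta}{\int_0^{\Delta}\tau(a+\theta)d\theta}.$$
The sequence $(a_k)$ is a Markov chain satisfying Doeblin's condition with a constant that depends only on $A$.
\end{proposition}

We denote by $\bar p$ the mean of $p_1(a)$ under the invariant law of this chain. It depends only on $\tau$ and $\Delta$.

\begin{lemma}\label{lem weights}
For $a\ge\Delta\ge1$, $m,j\ge1$ and $\nu=\nu(\Delta)$,
$$p_1(a)\asymp\nu^{-1},\qquad p_m(a)\le C\nu^{-1}e^{-m/(2\nu)},\qquad|\nabla^jp_m(a)|\le C_j\,m^{j+2}\nu^{-j-1}.$$
\end{lemma}

\subsubsection*{The contrast}

Set
$$\lambda=\alpha+\tfrac12\in(2\alpha,1),\qquad\beta=\frac1{2A},\qquad\rho=\frac{\beta(1-\lambda)}{A+2},\qquad\kappa=\rho\beta,\qquad K=\lceil1/\kappa\rceil .$$
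Now let $\Delta$ be arbitrary. Let $\Delta_1$ and $\Delta_2$ be the smallest multiples of $\Delta$ that are at least $1$ and $T^\rho$ respectively. Both are at most $T$, and both equal $\Delta$ if $\Delta\ge T^\rho$. For $l=1,2$, subsample \eqref{data} with step $\Delta_l$, let $n_l$ be the number of observed restart cells, and let $H_l=\sum_{k\le n_l}\delta_{Y_k}$. Introduce the convex cones
\begin{align*}
\cW&=\big\{p\in\ell^1:\ p_1>0,\ 0\le p_m\le C_0p_1\text{ for all }m\big\},\\
\cW_T&=\big\{p\in\cW:\ |\nabla^jp_m|\le C_0m^{j+2}T^{-j\kappa}p_1\text{ for all }m\text{ and }1\le j\le K\big\}.
\end{align*}
We have $\nu(t)\ge t^\beta/2$ for $t\geq1$, see \eqref{nu} below. By Lemma \ref{lem weights} we can thus fix $C_0$ so that, for all $\tau\in\cT$, the sequences $p(a)$ lie in $\cW$ for the step $\Delta_1$ and in $\cW_T$ for the step $\Delta_2$. We consider three settings.
\begin{itemize}
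\item[(I)] Nothing is known beyond Assumptions \ref{ass tau} and \ref{ass f}. Put $\mathcal C=\cF$ and $\mathrm{pen}=0$.
\item[(II)] It is known that $v_f=1$. Put $\mathcal C=\{g\in\cF:v_g=1\}$ and $\mathrm{pen}=0$.
\item[(III)] The density $\tau$ is known. Put $\mathcal C=\cF$ and $\mathrm{pen}(r)=|\log(r_1/(n_2\bar p))|$, with $\bar p$ computed for the step $\Delta_2$.
\end{itemize}

\begin{definition}\label{def est}
If $n_1n_2\ge1$, let
$$\Lambda(g)=\inf_{p\in\cW}\frac{\|H_1-\bP_p[g]\|_*}{p_1}+\inf_{r\in\cW_T}\Big(\frac{\|H_2-\bP_r[g]\|_*}{r_1}+\mathrm{pen}(r)\Big)^{1/\lambda},$$
and let $\widehat f\in\mathcal C$ satisfy $\Lambda(\widehat f)<\inf_{\mathcal C}\Lambda+1/T$. Otherwise $\widehat f$ is a fixed element of $\mathcal C$.
\end{definition}

The infima can be restricted to countable dense sets, so $\widehat f$ can be chosen measurable. There is no bandwidth to select. In settings (I) and (II) the estimator uses neither the tail index of $\tau$, nor the drift, nor $\cN$. The second term of $\Lambda$ determines the low frequencies of $f$, and the first term the high frequencies. This is the content of the following deterministic statement.

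\begin{proposition}\label{prop stab}
There are $C,\eps_0>0$ with the following property. Let $1/T\le\eps\le\eps_0$, $f,g\in\cF$, $p,p'\in\cW$ and $r,r'\in\cW_T$ with $r_1\le r'_1$. Assume that
$$\|\bP_{p'}[g]-\bP_p[f]\|_*\le\eps\,(p_1\vee p_1'),\qquad\|\bP_{r'}[g]-\bP_r[f]\|_*\le\eps^\lambda r_1'.$$
Then $q=1-r_1/r_1'$ satisfies $\|w(g-f_q)\|_2\le C\eps^{2\alpha}$. If moreover $v_f=v_g$, then $q\le C\eps^{2\alpha}$.
\end{proposition}

\subsection{Convergence rates}

\begin{theorem}\label{thm up}
Let $T\ge4$, $0<\Delta\le T$, $\tau\in\cT$, $f\in\mathcal C$ and $\cN=\cN(T,\Delta,\tau,b_f)$.\\
1) In settings (II) and (III),
$$\E\big[\|\widehat f-f\|_{L_2(\cD)}\big]\le C(1\vee\cN)^{-\alpha}.$$
2) In setting (I),
$$\E\Big[\inf_{0\le q<1}\min\big\{\|\widehat f-f_q\|_{L_2(\cD)},\|(\widehat f)_q-f\|_{L_2(\cD)}\big\}\Big]\le C(1\vee\cN)^{-\alpha}.$$
\end{theorem}

The proof is in Section \ref{sec pr up}. For bounded $\Delta$ we have $\cN\asymp\nu(T)$, the order of the total number of jumps. The microscopic and intermediate regimes thus have the rate of continuous observation.

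\section{Lower bounds}\label{sec low}

Let $\cF_b=\{f\in\cF:b_f=b,\ v_f=1\}$. In this section $M\ge M_0(s,d)$, a constant specified in the proof. Infima are over all measurable functions of \eqref{data}, which may depend on $\tau$ and $b$.

\begin{theorem}\label{thm low}
For all $T\ge4$, $0<\Delta\le T$, $\tau\in\cT$ and $|b|\le1/2$,
$$\inf_{\widetilde f}\sup_{f\in\cF_b}\E\big[\|\widetilde f-f\|_{L_2(\cD)}\big]\ge c\,\big(1\vee\cN(T,\Delta,\tau,b)\big)^{-\alpha}.$$
\end{theorem}

The proof is in Section \ref{sec pr low}. The bound holds for each fixed $\tau$, so in setting (II) ignorance of $\tau$ costs only a constant. The next result shows that heavy tails are necessary for polynomially large steps. It carries the negative result of \cite{Du14} over to renewal processes.

\begin{proposition}\label{prop light}
Let $\tau$ be any density with finite moments of all orders, $|b|\le1/2$ and $T^\epsilon\le\Delta\le T$ for some $\epsilon>0$. Then $\liminf_{T\to\infty}\inf_{\widetilde f}\sup_{f\in\cF_b}\E[\|\widetilde f-f\|_{L_2(\cD)}]>0$.
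\end{proposition}

\section{An example: power-law waiting times}\label{sec ex}

Let $\tau\in\cT$ with $\bF(t)\asymp t^{-\gamma}$ for $t\ge1$, let $b$ be fixed, and let $\Delta\ge2$. Then $\nu(t)\asymp t^{\gamma\wedge1}$ for $\gamma\ne1$. Moreover $G_0(x)$ is of order $\sqrt x$ for $d=1$ and $\log(1+x)$ for $d=2$, while $G_b$ is bounded if $d\ge3$ or $b\ne0$. The table gives the order of $\cN$ and the critical step $\Delta^*$. By Theorems \ref{thm up} and \ref{thm low}, the minimax risk over $\cF_b$ tends to zero if and only if $\Delta=o(\Delta^*)$.

\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|}
\hline
& & $d=1$, $b=0$ & $d=2$, $b=0$ & $d\ge3$ or $b\ne0$\\
\hline
$\gamma<1$ & $\cN$ & $(T\Delta^{-5/2})^\gamma$ & $(T\Delta^{-2})^\gamma/\log\Delta$ & $(T\Delta^{-2})^\gamma$\\
& $\Delta^*$ & $T^{2/5}$ & $T^{1/2}(\log T)^{-1/(2\gamma)}$ & $T^{1/2}$\\
\hline
$\gamma>1$ & $\cN$ & $T\Delta^{-\gamma-3/2}$ & $T\Delta^{-\gamma-1}/\log\Delta$ & $T\Delta^{-\gamma-1}$\\
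& $\Delta^*$ & $T^{2/(2\gamma+3)}$ & $(T/\log T)^{1/(\gamma+1)}$ & $T^{1/(\gamma+1)}$\\
\hline
\end{tabular}
\end{center}

In the subdiffusive range $\gamma<1$ the critical exponents $2/5$ and $1/2$ depend neither on $\gamma$ nor on $s$. For $\gamma=1$, use $\nu(t)\asymp t/\log(1+t)$ in \eqref{N}. The theorems are uniform in $b$, so they also describe the effect of a weak drift: on the line, $G_b(\nu)\asymp\min(\sqrt\nu,1/|b|)$.

\section{Discussion and Conclusion}\label{sec disc}

\paragraph{The ambiguity in setting (I).} It cannot be removed. Fix $T$, $\Delta$ and $q\in(0,1)$. Let $\tau'$ be the mixture of the uniform law on $(0,t)$, with weight $q$, and of $\tau$. Under $(\tau',f)$, condition on the first waiting time coming from $\tau$, an event of probability $1-q$. The jumps then come in geometric bursts, and as $t\to0$ the conditional law of \eqref{data} converges in total variation to its law under $(\tau,f_q)$. If the constants of the classes are large enough to contain both pairs, the sum of the two risks of any estimator is at least $(1-q)\|f-f_q\|_{L_2(\cD)}-o(1)$.

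\paragraph{Comparison with previous work.} The correction of an order $K$ adapted to a polynomial relation between $\Delta$ and $T$ is an idea of \cite{Du}. There the expansion is in convolution powers, with coefficients given by a parametric model. Here it is in powers of $\varphi_f/(1-\varphi_f)$, and the coefficients are unknown. The upper bounds of \cite{Du} for slowly vanishing steps concern light tails, so they are not special cases of ours. Moment matching is used for lower bounds in \cite{Du14}. Conditioning each cell on its exterior is close in spirit to the coding method of Besag \cite{Besag}.

\paragraph{Limitations.} Unlike the estimator of \cite{Du}, ours uses the smoothness $s$, and we treat the $L_2$ loss only. It solves a nonconvex problem, and we make no claim about its computation. Heavy-tailed jumps are not covered.

\section{Proofs}\label{sec proofs}

\subsection{Preliminary}

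The next two lemmas are proved in the Appendix. Let $U(t)=\sum_{k\ge0}\PP(T_k\le t)$. The estimate $U\asymp\nu$ is due to Erickson \cite{Er}.

\begin{lemma}\label{lem ren}
For $\tau\in\cT$ and $1\le t\le t'$,
\begin{gather}
(t/t')^A\le\frac{\bF(t')}{\bF(t)}\le(t/t')^{1/A},\qquad c\,(t/t')^{A+1}\le\frac{\tau(t')}{\tau(t)}\le C,\label{doubling}\\
t^\beta/2\le\nu(t)\le At,\qquad1\le\frac{\nu(t')}{\nu(t)}\le\frac{t'}t,\qquad\bF(t)\le\frac1{\nu(t)}.\label{nu}
\end{gather}
For every density $\tau$ and $t>0$,
\begin{equation}\label{Tk}
\PP(T_k>t)\le k/\nu(t),\qquad\PP(T_k\le t)\le e^{1-k/(2\nu(t))},\qquad U(t)\asymp\nu(t).
\end{equation}
\end{lemma}

Since $c\le G_b(x)\le x$ for bounded $b$, it follows that for $\Delta\ge1$
\begin{equation}\label{Nbounds}
c\,\nu(T)\Delta^{-(A+2)}\le\cN\le C\nu(T)\bF(\Delta).
\end{equation}

\begin{lemma}\label{lem f}
The following hold uniformly in $f\in\cF$.\\
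1) $v_f\asymp1$, and each derivative of $\varphi_f$ is bounded.\\
2) $|\varphi_f(u)|\le\exp(-c(1\wedge|u|)^2)$ and $|\varphi_f(u)|\le C|u|^{-\sigma}$, where $\sigma=2s/(d+2)$.\\
3) $\varphi_{f_q}=(1-q)\varphi_f/(1-q\varphi_f)$ and $|\varphi_{f_q}|\le|\varphi_f|$. For each $q_0<1$ there is $M'$ such that $f_q\in\cF(s,M')$ for $q\le q_0$.\\
4) Let $\bar f_m(x)=M\,\E[e^{-|x-S_{m-1}|/M}]$, so that $f^{\star m}\le\bar f_m$. For $\nu\ge1$ and $x\in\R^d$,
$$\sum_{m\ge1}e^{-m/(2\nu)}\bar f_m(x)\le CG_{b_f}(\nu).$$
\end{lemma}

\subsection{Proof of Theorem \ref{thm up}}\label{sec pr up}

\begin{lemma}\label{lem noise}
Let $1\le\Delta\le T$. Let $n$ be the number of observed restart cells, $H=\sum_{k\le n}\delta_{Y_k}$ and $p=\sum_{k\le n}p(a_k)$. Put
$$\eps_\Delta=\frac{\|H-\bP_p[f]\|_*}{p_1}+\Big|\log\frac{p_1}{n\bar p}\Big|$$
if $n\ge1$, and $\eps_\Delta=1$ if $n=0$. For $0<t<1$ we have $\E[(1\wedge\eps_\Delta)^t]\le C_t\,\cN^{-t/2}$.
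\end{lemma}

\begin{proof}
We may assume $\cN\ge1$. Write $\nu=\nu(\Delta)$, $G=G_{b_f}(\nu)$ and $B(m)=\int w^2\bar f_m$. Lemmas \ref{lem weights} and \ref{lem f} give
\begin{equation}\label{EB}
\E[B(N_k)\,|\,\mathcal G_k]\le CG/\nu .
\end{equation}
We split $H-\bP_p[f]=\Sigma_n+\Sigma_n'$, where
$$\Sigma_n=\sum_{k\le n}\mu_k,\quad\mu_k=\delta_{Y_k}-f^{\star N_k},\qquad\Sigma_n'=\sum_{k\le n}\big(f^{\star N_k}-\bP_{p(a_k)}[f]\big).$$

\emph{The jump sizes.} Condition on all jump times. Then $n$ is fixed and the $\mu_k$ are independent and centred. We have $2^{-jd}\|w(\sk_j\star\Sigma_n)\|_2^2=\sum_{k,l\le n}\iint\Theta_j\,d\mu_k\,d\mu_l$, where
$$\Theta_j(y,y')=2^{-jd}\int w(x)^2\sk_j(x-y)\sk_j(x-y')dx,\qquad|\Theta_j(y,y')|\le\frac{Cw(y)w(y')}{(1+2^j|y-y'|)^{d}},$$
because $\sk$ decays rapidly. Put $h=\sum_{k\le n}\bar f_{N_k}$. The diagonal terms sum to at most $C\sum_k(w(Y_k)+\int wf^{\star N_k})^2$. This bound is free of $j$ and has mean at most $C\|w^2h\|_1$. The other terms form a degenerate $U$-statistic, whose second moment is at most
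$$2\iint\Theta_j(y,y')^2h(y)h(y')\,dy\,dy'\le C2^{-jd}\|w^2h\|_\infty\|w^2h\|_1\le C2^{-jd}\|w^2h\|_1^2 .$$
The last step uses that $\log(w^2h)$ is $C$-Lipschitz. Summing the square roots of these bounds over $j$, we see that the conditional mean of $\|\Sigma_n\|_*^2$ is at most $C\|w^2h\|_1=C\sum_{k\le n}B(N_k)$. Let $\Omega_i=\{2^i\le n<2^{i+1}\}$. By \eqref{EB},
$$\E\big[\|\Sigma_n\|_*^2\ind_{\Omega_i}\big]\le C2^iG/\nu .$$

\emph{The counts.} The sequence $(w\Sigma'_k)_k$ is an $L_2$-valued martingale for $(\mathcal G_{k+1})_k$, and $\|wf^{\star m}\|_2^2\le MB(m)$. Doob's inequality and \eqref{EB} give the same bound for $\Sigma_n'$.

By Doeblin's condition, the Poisson equation of the chain $(a_k)$ for the function $p_1(\cdot)-\bar p$ has a solution bounded by $C/\nu$. Hence $\sum_{l\le k}(p_1(a_l)-\bar p)$ is, up to $O(1/\nu)$, a martingale with increments $O(1/\nu)$. This gives $\E[(p_1-n\bar p)^2\ind_{\Omega_i}]\le C2^i/\nu^2$. As $p_1\asymp n\bar p\asymp n/\nu$, we obtain altogether
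\begin{equation}\label{block}
\E\big[\eps_\Delta^2\ind_{\Omega_i}\big]\le C2^{-i}\nu G .
\end{equation}

\emph{The number of restart cells.} Each waiting time longer than $2\Delta$ ends in a new restart cell, which is observed if that waiting time ends before $T/2$. The index of the $l$th such waiting time is a stopping time with mean $l/\bF(2\Delta)$. Markov's inequality and Wald's identity, applied to the variables $1\wedge(2J_k/T)$, give
$$\PP(n<l)\le\frac{l}{\bF(2\Delta)\,\nu(T/2)}\le\frac{Cl}{n_*},\qquad n_*=\nu(T)\bF(\Delta).$$
By H\"older's inequality and \eqref{block},
$$\E[(1\wedge\eps_\Delta)^t]\le\frac C{n_*}+C\sum_{i\ge0}(2^{-i}\nu G)^{t/2}\Big(1\wedge\frac{2^i}{n_*}\Big)^{1-t/2}\le C_t\Big(\frac{\nu G}{n_*}\Big)^{t/2},$$
since $t<1$ and $n_*\ge c\,\cN$. Finally $n_*/(\nu G)=\cN$.
\end{proof}

\subsubsection*{Completion of the proof of Theorem \ref{thm up}}

The losses are bounded by $2M$, so we may assume $\cN\ge1$. Put
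$$\bar\eps=\eps_{\Delta_1}+\eps_{\Delta_2}^{1/\lambda}+1/T,\qquad\eps=4\bar\eps,$$
and suppose $\eps\le\eps_0\wedge1$. Then $n_1n_2\ge1$. Let $p\in\cW$ and $r\in\cW_T$ be the sums $\sum_{k\le n_l}p(a_k)$ for the steps $\Delta_1$ and $\Delta_2$. Using them in $\Lambda(f)$ shows that $\Lambda(\widehat f)<\bar\eps$. So there are $p'\in\cW$ and $r'\in\cW_T$ with
$$\|H_1-\bP_{p'}[\widehat f]\|_*\le\bar\eps p_1',\qquad\|H_2-\bP_{r'}[\widehat f]\|_*/r_1'+\mathrm{pen}(r')\le\bar\eps^\lambda .$$
We have $2\bar\eps^\lambda\le\eps^\lambda$. By the triangle inequality, Proposition \ref{prop stab} applies to the pair $(f,\widehat f)$ if $r_1\le r'_1$, and to the pair $(\widehat f,f)$ otherwise. In setting (I) this bounds the loss by $C\eps^{2\alpha}$. In setting (II) it also gives $q\le C\eps^{2\alpha}$. In setting (III) we have $q\le|\log(r_1/r_1')|\le\eps^\lambda$. Since $\|g_q-g\|_2\le2qM$ for $g\in\cF$, the loss is at most $C(1\wedge\eps)^{2\alpha}$ in all three settings. This bound is trivially true when $\eps>\eps_0\wedge1$.

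Write $\cN_l$ for the value of \eqref{N} at the step $\Delta_l$. Lemma \ref{lem noise}, with $t=2\alpha$ and $t=2\alpha/\lambda$, bounds the risk by
$$C\big(\cN_1^{-\alpha}+\cN_2^{-\alpha/\lambda}+T^{-2\alpha}\big).$$
We have $\cN_1\asymp\cN\le CT$. If $\Delta\ge T^\rho$, then $\cN_2=\cN\ge1$. Otherwise $\Delta_2\le2T^\rho$, and \eqref{nu} and \eqref{Nbounds} give $\cN_2\ge c\nu(T)T^{-\beta(1-\lambda)}\ge c\nu(T)^\lambda\ge c\,\cN^\lambda$. In both cases the risk is at most $C\cN^{-\alpha}$. \qed

\subsection{Proof of Proposition \ref{prop stab}}

By homogeneity we assume $p_1\vee p_1'=1$ and $r_1'=1$. Let $\delta=\eps^\zeta$, with $\zeta>0$ small. We call a quantity \emph{negligible} if it is bounded by $C\eps^\lambda\delta^{-e}$, where the exponent $e$ depends only on $s,d,K$, while $C$ may also depend on $\zeta$. Finitely many powers $\delta^{-e}$ occur below, and their exponents do not depend on $\zeta$. We fix $\zeta$ so that $e\zeta<\kappa\wedge(\lambda-2\alpha)$ for all of them, and then take $\eps_0$ small. Negligible quantities are then $o(\eps^{2\alpha})$.

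Let $\mathcal A=\{\delta\le|u|\le1/\delta\}$. On $\mathcal A$, Lemma \ref{lem f} gives $1-|\varphi_f|\ge c\delta^2$, and likewise for $g$. We use the following extrapolation inequality. If $\Phi:\R^d\to\mathbb C$ has derivatives of each order bounded by constants, then for $|\iota|\le2$
\begin{equation}\label{extra}
\sup_{|u|\le\delta}|\partial^\iota\Phi(u)|\le C\delta^{-|\iota|}\Big(\eps+\sup_{\delta\le|u|\le2\delta}|\Phi(u)|\Big).
\end{equation}
To see this, replace $\Phi$ by its Taylor polynomial at $0$ of degree $k-1$, where $k\ge3\vee(1/\zeta)$. On $\{|u|\le2\delta\}$ the error on $\partial^\iota\Phi$ is $O(\delta^{k-|\iota|})$, and $\delta^k\le\eps$. Then rescale by $\delta$ and use the equivalence of norms on polynomials of degree less than $k$.

\subsubsection*{Step 1: passage to Fourier transforms}

Let $\varrho$ be either of the two differences in the statement. We claim that $\varphi_\varrho$ is negligible on $\mathcal A$. The weights are bounded by $C_0$. So for $|u|\ge\delta/2$, the derivatives of order $k$ of $\varphi_\varrho$ are bounded by $C_k\sum_mm^ke^{-c\delta^2m}\le C_k\delta^{-2k-2}$. Let $\chi$ be a smooth function supported in the unit ball, with integral $1$ and vanishing moments of orders $1,\dots,k-1$. For $u\in\mathcal A$, Taylor's formula gives
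$$\Big|\varphi_\varrho(u)-\int\varphi_\varrho(u+\delta^3v)\chi(v)dv\Big|\le C_k\delta^{k-2},$$
which is $O(\eps)$ for $k\ge2+1/\zeta$. Take $j$ with $2/\delta\le2^j<4/\delta$. The integral equals $\int(\sk_j\star\varrho)(x)e^{iu\cdot x}\varphi_\chi(\delta^3x)dx$. By the Cauchy--Schwarz inequality its modulus is at most
$$2^{jd/2}\|\varrho\|_*\,\|\varphi_\chi(\delta^3\cdot)/w\|_2\le C\delta^{-5d}\|\varrho\|_* ,$$
and the claim follows.

\subsubsection*{Step 2: reduction to finitely many unknown coefficients}

For $|z|<1$ and $V=z/(1-z)$, summation by parts $K$ times gives
$$\sum_{m\ge1}r_mz^m=Q_r(V)+V^K\sum_{m\ge1}(\nabla^Kr_m)z^m,\qquad Q_r(V)=\sum_{j=1}^K(\nabla^{j-1}r_1)V^j .$$
Put $V_f=\varphi_f/(1-\varphi_f)$ and define $V_g$ likewise. Both are $O(\delta^{-2})$ on $\mathcal A$. For $z=\varphi_f(u)$ and $u\in\mathcal A$, the last term is $O(T^{-K\kappa}\delta^{-4K-6})$. This is negligible since $T^{-K\kappa}\le\eps$. The same holds for $r'$ and $g$. By Step 1, $Q_{r'}(V_g)-Q_r(V_f)$ is negligible on $\mathcal A$.

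Let $h=T^{-\kappa}\le\eps^\kappa$. The polynomials $hQ_{r'}(V/h)$ and $hQ_r(V/h)$ have bounded coefficients, and their linear terms are $V$ and $(1-q)V$. Hence $Q_{r'}$ has a holomorphic $C$-Lipschitz inverse on a disc of radius $c/h$ around $0$. The function $Q_{r'}^{-1}\circ Q_r$ is holomorphic and $O(1/h)$ on a smaller disc of this kind. Its Taylor coefficients satisfy $c_1=1-q$ and $|c_j|\le C_jh^{j-1}$. Since $h\delta^{-2}$ is small and $h^K\le\eps$, we obtain on $\mathcal A$
\begin{equation}\label{Vg}
V_g=(1-q)V_f+\Xi+\text{negligible},\qquad\Xi=\sum_{j=2}^Kc_jV_f^j .
\end{equation}

\subsubsection*{Step 3: the low frequencies}

We show that $\mathfrak c=\max_{2\le j\le K}|c_j|$ is negligible. We already know that $\mathfrak c\le C\eps^\kappa$ and $|\Xi|\le C\mathfrak c\,\delta^{-2K}$. Put $x=1-\varphi_f$, $y=1-\varphi_g$, $W=1-q\varphi_f$ and
$$Z=Wy-x=(1-q)\varphi_f-\varphi_g+q\varphi_f\varphi_g=W(\varphi_{f_q}-\varphi_g).$$
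Add $1$ to both sides of \eqref{Vg} and multiply by $xy$. This gives, on $\mathcal A$,
\begin{equation}\label{Z}
Z=-xy\,\Xi+\text{negligible}.
\end{equation}
Multiply by $W$, substitute $Wy=x+Z$ on the right, and use \eqref{Z} once more to bound $Z\Xi$. We get, for some exponent $e$,
\begin{equation}\label{key}
WZ+\sum_{j=2}^Kc_j\varphi_f^j\,x^{2-j}=O\big((\eps^\lambda+\mathfrak c^2)\delta^{-e}\big)\quad\text{on }\mathcal A.
\end{equation}
For $2\le l\le K$ let
$$\Phi_l=x^{l-2}WZ+\sum_{j=2}^lc_j\varphi_f^j\,x^{l-j}.$$
This is a polynomial in $\varphi_f,\varphi_g$ with bounded coefficients, so \eqref{extra} applies to it. Moreover $\Phi_l(0)=c_l$, because $x(0)=Z(0)=0$. For $l=K$, \eqref{key} and \eqref{extra} bound $c_K$ by the right side of \eqref{key}. We can then delete the term $j=K$ from \eqref{key}, at the price of a larger exponent $e$, and repeat the argument with $l=K-1,\dots,2$. The outcome is $\mathfrak c\le C(\eps^\lambda+\mathfrak c^2)\delta^{-e}$. Since $\mathfrak c\,\delta^{-e}\le C\eps^{\kappa-e\zeta}$ is small, $\mathfrak c$ is negligible.

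By \eqref{Z} and \eqref{extra}, $Z$ is negligible on $\{|u|\le1/\delta\}$, and so are its gradient and Laplacian at $0$. Thus
$$b_f-(1-q)b_g\qquad\text{and}\qquad v_f-(1-q)v_g+2q\,b_f\cdot b_g$$
are negligible. It follows that
$$v_f-(1-q)v_g+2q(1-q)|b_g|^2\quad\text{is negligible.}$$
As $v_f\asymp v_g\asymp1$, we get $q\le q_0$ for a constant $q_0<1$. If $v_f=v_g$, we get that $q$ is negligible, which is the second assertion of the proposition. In every case $|W|\ge1-q_0$, and therefore
\begin{equation}\label{lowfreq}
\varphi_g-\varphi_{f_q}\ \text{ is negligible on }\{|u|\le1/\delta\}.
\end{equation}

\subsubsection*{Step 4: the high frequencies}

From now on $\varrho=\bP_{p'}[g]-\bP_p[f]$. For $|z|\le z_0=(1-q_0)/4$ put
$$P(z)=\sum_mp'_mz^m,\qquad\Gamma(z)=P(z)-\sum_mp_m\Big(\frac z{1-q+qz}\Big)^m .$$
The function $\Gamma$ is holomorphic and bounded there, and $\Gamma(0)=0$. Whenever $|\varphi_{f_q}(u)|\le z_0$ and $|\varphi_g(u)|\le 1/2$,
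\begin{equation}\label{split}
\varphi_\varrho=P(\varphi_g)-P(\varphi_{f_q})+\Gamma(\varphi_{f_q}).
\end{equation}
By Lemma \ref{lem f}, $|\varphi_g|$ and $|\varphi_{f_q}|$ are at most $\eta=C\delta^\sigma$ for $|u|\ge1/(4\delta)$, while $|\varphi_{f_q}|\ge1/2$ for $|u|=\delta$. Fix an integer $k\ge1/(\sigma\zeta)$. By continuity there are $u_1,\dots,u_k\in\mathcal A$ such that $z_l=\varphi_{f_q}(u_l)$ has modulus $l\eta$. By Step 1, \eqref{lowfreq} and \eqref{split}, each $\Gamma(z_l)/z_l$ is negligible.

On $\{|z|\le k\eta\}$, the function $\Gamma(z)/z$ differs by $O(\eta^k)=O(\eps)$ from its Taylor polynomial of degree $k-1$. The nodes $z_l/\eta$ are bounded by $k$ and are at mutual distance at least $1$. Lagrange interpolation thus shows that
\begin{equation}\label{Gamma}
\sup_{|z|\le\eta}|\Gamma(z)/z|\ \text{ is negligible.}
\end{equation}
In particular $p_1'-p_1/(1-q)$ is negligible. Since $p_1\vee p_1'=1$, this gives $p_1'\ge1/2$.

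Let $v=g-f_q$. By \eqref{split} and \eqref{Gamma}, for $|u|\ge1/(4\delta)$,
\begin{equation}\label{high}
|p_1'\varphi_v-\varphi_\varrho|\le C\eta|\varphi_v|+C\eps^{2\alpha}|\varphi_{f_q}|.
\end{equation}
Choose $j_0$ and $j_1$ with $1/(4\delta)<2^{j_0}\le1/(2\delta)$ and $2^{j_1}\asymp\eps^{-2/(2s+d)}$. Taking $\zeta<2/(2s+d)$ ensures $j_0\le j_1$. Write
$$v=\sk_{j_0}\star v+(\sk_{j_1}-\sk_{j_0})\star v+(v-\sk_{j_1}\star v).$$
The first term has negligible $L_2$ norm by \eqref{lowfreq}. The third has $L_2$ norm at most $C2^{-j_1s}\le C\eps^{2\alpha}$. For the second, \eqref{high} and Plancherel's formula give
$$\|w\,((\sk_{j_1}-\sk_{j_0})\star v)\|_2\le C2^{j_1d/2}\|\varrho\|_*+C\eta\|v\|_2+C\eps^{2\alpha}.$$
Since $2^{j_1d/2}\eps\asymp\eps^{2\alpha}$, we have shown that $\|wv\|_2\le C\eps^{2\alpha}+C\eta\|v\|_2$. Both $g$ and $f_q$ have exponential tails, so $\|v\|_2\le C\log^d(1/\eps)\|wv\|_2+C\eps$. As $\eta\log^d(1/\eps)$ is small, we conclude that $\|wv\|_2\le C\eps^{2\alpha}$. \qed

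\subsection{Proof of Theorem \ref{thm low}}\label{sec pr low}

\subsubsection*{The hypotheses}

Let $f_0$ be the Gaussian density with mean $b$ and covariance $d^{-1}(1-|b|^2)I$. We take $M_0$ so large that $2f_0\le M_0e^{-|x|/M_0}$ and $\|f_0\|_{H^s}\le M_0/2$ for all $|b|\le1/2$. Fix a cube $\cD_0\subset\cD$ and a ball $\mathcal B$ containing every point within distance $1$ of $\cD_0$. Fix an integer $L\ge2A(A+2)+10$. Let $\psi\ne0$ be smooth, supported in $(0,1)^d$ and orthogonal to all polynomials of degree less than $2L+2d$.

Let $h=1/\lceil(1\vee\cN)^{1/(2s+d)}\rceil$ and divide $\cD_0$ into $h^{-d}$ equal cubes. Let $\eta_l$ be $c_0h^s$ times the copy of $\psi$ rescaled to the $l$th cube, and put
$$f_\omega=f_0+\sum_l\omega_l\eta_l,\qquad\omega\in[0,1]^{h^{-d}}.$$
The perturbation has $H^k$ norm $O(c_0h^{s-k})$ for each integer $k$, hence $H^s$ norm $O(c_0)$ by interpolation. For small $c_0$ we thus have $f_\omega\in\cF_b$ and $f_0/2\le f_\omega\le2f_0$. Also $\|\eta_l\|_2^2\asymp c_0^2h^{2s+d}$.

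Fix $f=f_\omega$ and $\eta=\eta_l$. The likelihood ratio of \eqref{data} with respect to $f_0$ is the conditional expectation of $\prod_{k\le R_T}(f_\omega/f_0)(\xi_k)$ given the data. Since $R_T$ has all exponential moments, we may differentiate under the expectation. The score in $\omega_l$ is $\E[\sum_is_i\,|\,\text{data}]$, where $i$ runs over the observed cells and $s_i$ is the sum of $(\eta/f)(\xi_k)$ over the jumps in cell $i$. Let $\mathcal I$ be the second moment of the score. We shall prove
\begin{equation}\label{Fisher}
\mathcal I\le C\,\cN\,\|\eta\|_2^2,
\end{equation}
with $C$ independent of $c_0$. The first lemma says that long sums carry almost no information on $\eta$. We use the conventions $f^{\star0}=\delta_0$ and $0/0=0$.

\begin{lemma}\label{lem decay}
Let $\eta^{(m)}=f^{\star(m-1)}\star\eta$ and $g_m=f^{\star(m-1)}\star\ind_{\mathcal B}$. For all $m\ge1$,
$$\int\frac{(\eta^{(m)})^2}{g_m}\le Cm^{-L}\|\eta\|_2^2 .$$
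Moreover $f^{\star m}\ge cg_m$, and $\sum_{k=1}^nf^{\star k}\ge c\,G_b(n)\ind_{\mathcal B}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
By the Cauchy--Schwarz inequality, $(\eta^{(m)})^2\le g_m\cdot(f^{\star(m-1)}\star\eta^2)$. So for every Borel set $E$,
$$\int_E\frac{(\eta^{(m)})^2}{g_m}\le\|\eta\|_2^2\sup_{y\in\cD_0}\PP(y+S_{m-1}\in E).$$
Taking $E=\R^d$ settles the case $m=1$. For $m\ge2$ take $E=\{g_m<m^{-L-2d}\}$, and tile $\R^d$ by cubes $Q$ of diameter $1$. If $y\in\cD_0$ and $y+Q$ meets $E$ at $x$, then $Q\subset x-\mathcal B$. Hence $\PP(S_{m-1}\in Q)\le g_m(x)<m^{-L-2d}$. Therefore
$$\PP(y+S_{m-1}\in E)\le Cm^{2d}m^{-L-2d}+\PP(|S_{m-1}|>m^2)\le Cm^{-L}.$$
The integral outside $E$ is at most $m^{L+2d}\|\eta^{(m)}\|_2^2$. The vanishing moments give $|\varphi_\eta(u)|\le C|u|^{2L+2d}\|\eta\|_2$. By Lemma \ref{lem f} and Plancherel's formula,
$$\|\eta^{(m)}\|_2^2\le C\|\eta\|_2^2\Big(\int_{|u|\le1}e^{-cm|u|^2}|u|^{4L+4d}du+e^{-cm}\Big)\le Cm^{-2L-2d}\|\eta\|_2^2 .$$
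This proves the first assertion. The second holds because $f\ge c\ind_{\mathcal B}$.

The density $f$ has the same mean and covariance as $f_0$. Fourier inversion and Lemma \ref{lem f} give the local limit theorem
$$\sup_x\big|k^{d/2}f^{\star k}(kb+\sqrt kx)-f_0(b+x)\big|\to0,$$
uniformly in $\omega$, $h$ and $b$. Hence $f^{\star k}\ge ck^{-d/2}$ on $\mathcal B$ for $k_0\le k\le|b|^{-2}$, where $k_0$ is a constant. Together with the term $k=1$, this yields $\sum_{k\le n}f^{\star k}\ge c\sum_{k\le n\wedge|b|^{-2}}k^{-d/2}$ on $\mathcal B$. The terms of $G_b(n)$ with $k>|b|^{-2}$ sum to at most $C|b|^{d-2}\le C\sum_{k\le|b|^{-2}}k^{-d/2}$. The last assertion follows.
\end{proof}

Put $\nu=\nu(\Delta)$ and $m_0=\lfloor\nu/(16A)\rfloor$. By \eqref{nu} there is a constant $\Delta_0\ge4$ such that, for $\Delta\ge\Delta_0$,
$$m_0\ge1,\qquad m_0+1\le\Delta,\qquad2m_0\le\nu(\Delta/4)/2.$$
If $\Delta<\Delta_0$, then $\cN\asymp\nu(T)$, and \eqref{Fisher} follows from $\mathcal I\le U(T)\int\eta^2/f$. We now assume $\Delta\ge\Delta_0$.

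\subsubsection*{Reduction to a single cell}

Let $\mathcal E_i$ be generated by the configuration of jump times and sizes outside cell $i$, and by the event that cell $i$ is nonempty. Let $a\ge0$ be the distance from the cell back to the last renewal before it, and $a'>0$ the distance to the first renewal after it. The joint density of the jump times has product form. So, given $\mathcal E_i$, a nonempty cell contains $m$ jumps with probability $\pi_m=Q_m/\sum_{k\ge1}Q_k$, where
$$Q_m=\int_{0<t_1<\dots<t_m<\Delta}\tau(a+t_1)\tau(t_2-t_1)\cdots\tau(t_m-t_{m-1})\tau(\Delta-t_m+a')\,dt ,$$
and the sizes of these jumps are independent with density $f$. Let $\mathbf D_i$ be the increment of the cell and $\bar s_i=\E[s_i\,|\,\mathcal E_i,\mathbf D_i]$. Then $\bar s_i=0$ for an empty cell, and otherwise
$$\bar s_i=\frac{\sum_mm\pi_m\eta^{(m)}(\mathbf D_i)}{\bP_\pi[f](\mathbf D_i)} .$$
The data are measurable with respect to $(\mathcal E_i,\mathbf D_i)$ for every $i$. Hence the score equals $\E[\sum_i\bar s_i\,|\,\text{data}]$, and $\mathcal I\le\E[(\sum_i\bar s_i)^2]$.

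Since $\int\eta=0$, we have $\E[\bar s_i|\mathcal E_i]=0$. For $i<j$, consider the event that some cell strictly between $i$ and $j$ is nonempty. It belongs to $\mathcal E_i$, and on it $\bar s_j$ is $\mathcal E_i$-measurable. So $\bar s_i\bar s_j$ has mean zero on this event. The remaining nonzero products involve consecutive nonempty cells, and we bound them by $2|\bar s_i\bar s_j|\le\bar s_i^2+\bar s_j^2$. It follows that
\begin{equation}\label{three}
\mathcal I\le3\sum_i\E[\bar s_i^2].
\end{equation}

\begin{lemma}\label{lem compare}
For $1\le m\le2m_0$ we have $\pi_m\ge c\pi_1$. For $1\le m\le m_0$ we have $\pi_m\le Cm^{A+2}\pi_1$. The constants do not depend on $a$ or $a'$.
\end{lemma}

\begin{proof}
Put $I(a)=\int_0^\Delta\tau(a+t)dt$ and $\Theta=I(a)\tau(a'+\Delta)+I(a')\tau(a+\Delta)$. By \eqref{doubling} we have $\int_0^{\Delta/2}\tau(a+t)dt\ge cI(a)$. Restrict the integral $Q_m$ to $t_1\le\Delta/2$ and $t_m-t_1\le\Delta/4$. The last factor is then at least $c\tau(a'+\Delta)$. Together with the symmetric bound and \eqref{Tk}, this gives
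$$Q_m\ge c\,\Theta\,\PP(T_{m-1}\le\Delta/4)\ge c\,\Theta\qquad\text{for }m\le2m_0.$$

For $m\le m_0$, the points $t_1,\dots,t_m$ cut the cell into $m+1$ pieces. One of them has length at least $\Delta/(m+1)\ge1$. If it is the last piece, \eqref{doubling} bounds the last factor by $Cm^{A+1}\tau(a'+\Delta)$, and the other factors integrate to at most $I(a)$. The first piece is symmetric. If it is an inner piece, its factor is at most $Cm^{A+1}\tau(\Delta)$, and the others integrate to at most $I(a)I(a')$. Now $\tau(\Delta)I(a)\le C\tau(a+\Delta)$. For $a\le\Delta$ this follows from $I(a)\le1$. For $a>\Delta$ it follows from $I(a)\le C\Delta\tau(a+\Delta)$ and $\Delta\tau(\Delta)\le A$. Hence $Q_m\le Cm^{A+2}\Theta$. In particular $Q_1\asymp\Theta$, and both assertions follow.
\end{proof}

\subsubsection*{Completion of the proof of Theorem \ref{thm low}}

Let $G=G_b(\nu)\asymp G_b(m_0)$. For a nonempty cell,
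$$\E[\bar s_i^2|\mathcal E_i]=\int\frac{(\sum_mm\pi_m\eta^{(m)})^2}{\bP_\pi[f]}\le2\mathcal I_1+2\mathcal I_2,$$
where $\mathcal I_1$ and $\mathcal I_2$ keep in the numerator the terms with $m\le m_0$ and $m>m_0$ respectively. For $m\le m_0$, Lemmas \ref{lem decay} and \ref{lem compare} give
$$\bP_\pi[f]\ge f^{\star(m-1)}\star\sum_{k=1}^{m_0}\pi_{m-1+k}f^{\star k}\ge c\,\pi_1G\,g_m .$$
By Minkowski's inequality and the same lemmas,
$$\mathcal I_1^{1/2}\le C\sum_{m\le m_0}\frac{m^{A+3}\pi_1\,m^{-L/2}\|\eta\|_2}{\sqrt{\pi_1G}}\le C\sqrt{\frac{\pi_1}G}\,\|\eta\|_2 .$$
By the Cauchy--Schwarz inequality, \eqref{nu} and the choice of $L$,
$$\mathcal I_2\le\sum_{m>m_0}\pi_mm^2\int\frac{(\eta^{(m)})^2}{f^{\star m}}\le Cm_0^{2-L}\|\eta\|_2^2\le C\Delta^{-(A+2)}\|\eta\|_2^2 .$$
Let $n_{+}$ be the expected number of nonempty observed cells, and $n_{\circ}$ the expected number of observed cells with exactly one jump. By \eqref{three},
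\begin{equation}\label{almost}
\mathcal I\le C\Big(\frac{n_\circ}G+n_+\Delta^{-(A+2)}\Big)\|\eta\|_2^2 .
\end{equation}

If $T_k$ is the first jump in its cell, the interval $[T_k,T_k+\Delta]$ contains on average $U(\Delta)$ jumps, given the past. Each jump lies in at most two such intervals. Hence $n_+\le2U(2T)/U(\Delta)\le C\nu(T)/\nu$.

If $T_k$ is alone in its cell, then $J_{k+1}\ge\Delta/2$ or $J_k\ge\Delta/2$. The first case contributes at most $n_+\bF(\Delta/2)$ to $n_\circ$. For the second case, condition on $T_{k-1}\le T$, and let $\ell(t)$ be the distance from $T_{k-1}+t$ to the next point of $\Delta\Z$. The conditional probability of this case is at most $\int_{\Delta/2}^\infty\tau(t)\bF(\ell(t))dt$. On every interval of length $\Delta/2$ in $[\Delta/2,\infty)$, the function $\tau$ is constant up to a bounded factor, and $\bF\circ\ell$ has average at most $2/\nu$. The integral is thus at most $C\bF(\Delta/2)/\nu$, and the second case contributes at most $U(T)$ times this. Therefore
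$$n_\circ\le C\nu(T)\bF(\Delta)/\nu .$$
With \eqref{almost} and \eqref{Nbounds}, this proves \eqref{Fisher}.

By \eqref{Fisher} and the choice of $h$, we have $\mathcal I\le1$ for all $\omega$ and $l$ if $c_0$ is small. Integrating the score along an edge of the cube shows that neighbouring vertices of $\{0,1\}^{h^{-d}}$ give laws at total variation distance at most $\frac12\sup\mathcal I^{1/2}\le\frac12$. Assouad's lemma \cite[Theorem 2.12]{Tsy} then states that every estimator $\widetilde\omega$ has, at some vertex $\omega$, an expected number $\E[\mathsf H]\ge h^{-d}/4$ of wrong coordinates. Given $\widetilde f$, let $f_{\widetilde\omega}$ be a vertex density closest to it in $L_2(\cD)$. Then
$$\E\big[\|\widetilde f-f_\omega\|_{L_2(\cD)}\big]\ge\tfrac12\|\eta\|_2\,\E\big[\sqrt{\mathsf H}\big]\ge\tfrac12\|\eta\|_2\,h^{d/2}\,\E[\mathsf H]\ge ch^s\ge c(1\vee\cN)^{-\alpha}.\qquad\qed$$

\subsection{Proof of Proposition \ref{prop light}}

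Use the hypotheses above with $h=1$ and $L>2+2/\epsilon$. Constants may now depend on $\tau$ and $\epsilon$. Lemma \ref{lem decay} does not involve $\tau$. Revealing all jump times can only increase the information, and it makes the increments independent. Hence $\mathcal I\le C\,\E[\sum_im_i^{2-L}]$, where the sum is over the nonempty observed cells and $m_i$ is the number of jumps in cell $i$.

The cells with $m_i>\sqrt\Delta$ contribute at most $CT\Delta^{1-L/2}$. Every other nonempty cell meets a waiting interval of length at least $\sqrt\Delta/2$, and a waiting interval meets at most two nonempty cells. These cells contribute at most $CU(T)\bF(\sqrt\Delta/2)\le CT\bF(\sqrt\Delta/2)$. Both bounds tend to $0$. So the laws of the data under $f_0$ and $f_0+\eta_1$ merge in total variation, while $\|\eta_1\|_{L_2(\cD)}$ is a positive constant. \qed

\section*{Appendix}

\subsection*{Proof of Lemma \ref{lem ren}}

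Integrating the hazard rate gives the first part of \eqref{doubling}, and $\tau(t)\asymp\bF(t)/t$ gives the second. We have $\bF(t)\le t^{-\beta}$ for all $t>0$, and $\int_0^1\bF\ge1/A$. This yields $t^\beta/2\le\nu(t)\le At$. The rest of \eqref{nu} follows from the two expressions for $\nu$.

If $T_k>t$, then $\sum_{i\le k}1\wedge(J_i/t)\ge1$, and Markov's inequality gives the first bound of \eqref{Tk}. The second follows from $\PP(T_k\le t)\le e\,\E[e^{-J_1/t}]^k$ and $1-e^{-x}\ge(1\wedge x)/2$. Summing these two bounds over $k$ gives $U\asymp\nu$. \qed

\subsection*{Proof of Proposition \ref{prop law}}

The event that cell $i$ is the $k$th restart cell is the intersection of $\{\text{cell $i$ is nonempty}\}$ with an event determined by the jump times up to $(i-1)\Delta$. So, given $\mathcal G_k$, the position $\theta$ of the first jump within the cell has a density on $(0,\Delta)$ proportional to $\tau(a_k+\theta)$, and the later waiting times are fresh. The count is at least $m$ when the next $m-1$ waiting times sum to at most $\Delta-\theta$. This has probability $\E[\Psi_{a_k}(T_{m-1})]$, which gives the law of $N_k$, and hence that of $Y_k$.

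The age $a_{k+1}$ is a function of $\theta$ and the later waiting times, so $(a_k)$ is a Markov chain. By \eqref{doubling} the density of $\theta$ is $\asymp1/\Delta$ whatever $a_k$ is. Doeblin's condition follows. \qed

\subsection*{Proof of Lemma \ref{lem weights}}

Write $\Psi=\Psi_a$. We have $\Psi(0)=1$, $\Psi=0$ on $[\Delta,\infty)$, and $-\Psi'\asymp1/\Delta$ on $[0,\Delta)$. Hence $p_1\asymp\E[1\wedge(J_1/\Delta)]=1/\nu$ and $p_m\le C\PP(T_{m-1}\le\Delta)/\nu$. With \eqref{Tk}, this proves the first two assertions.

For the third, constants may depend on $j$. Put $\Pi(z)=(z-1)^{j+1}z^{m-1}$, and evaluate polynomials at measures by convolution. Then
$$\nabla^jp_m=-\int\Psi\,d\Pi(\tau).$$
Let $t_0=\Delta/(8(m+j))$. If $t_0<1$, then $\nu\le8A(m+j)$ and the bound is trivial. Assume $t_0\ge1$.

We use the following fact. Let $\|g^{(i)}\|\le Bt^{-i}$ for $0\le i\le l$, in $L_\infty([0,\infty))$ or in $L_1(\R)$. Apply to $g$ the $l$ difference operators with steps $J_1,\dots,J_l$, forward in the first case and backward in the second. The result has norm at most $2^lB\prod_i(1\wedge(J_i/t))$, whose mean is $2^lB\nu(t)^{-l}$.

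Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ on $(-\infty,1/4]$ and to $0$ on $[1/2,\infty)$. By Assumption \ref{ass tau}, the function $\Psi\chi(\cdot/\Delta)$ has $i$th derivative $O(\Delta^{-i})$ on $[0,\infty)$. By the fact above, its integral against $\Pi(\tau)$ is $O(\nu^{-j-1})$.

The rest of $\Psi$ is bounded by $1$ and vanishes on $[0,\Delta/4]$. Put $\tau_1=\tau\,(1-\chi(\cdot/(4t_0)))$. Then $\tau-\tau_1$ is supported in $[0,2t_0]$, so $\Pi(\tau-\tau_1)$ is supported in $[0,\Delta/4]$. It therefore suffices to bound the total variation of
$$\Pi(\tau)-\Pi(\tau-\tau_1)=\int_0^1\tau_1\star\Pi'(\tau-x\tau_1)\,dx .$$
Assumption \ref{ass tau} gives $\|\tau_1^{(i)}\|_1\le C_it_0^{-i}\bF(t_0)\le C_it_0^{-i}/\nu(t_0)$. By the fact above, $\|\tau_1\star(\tau-\delta_0)^{\star i}\|_1\le C\nu(t_0)^{-i-1}$ for $i\le j$. The binomial formula then yields
$$\|\tau_1\star(\tau-x\tau_1-\delta_0)^{\star j}\|_1\le C\nu(t_0)^{-j-1}.$$
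Now $\Pi'(z)$ is $(z-1)^j$ times a polynomial whose coefficients have absolute sum at most $j+2m$, and $\tau-x\tau_1$ is a subprobability density. The total variation is thus at most $Cm\,\nu(t_0)^{-j-1}$. Since $\nu(t_0)\ge\nu/(8(m+j))$, the third assertion follows. \qed

\subsection*{Proof of Lemma \ref{lem f}}

1) This follows from the bound $f(x)\le Me^{-|x|/M}$.

2) Choose a constant $R$ with $\PP(|\xi_1|\le R)\ge1/2$, and write $|\varphi_f(u)|=\E[\cos(u\cdot\xi_1-\theta)]$. The points $|x|\le R$ for which $u\cdot x-\theta$ is within $c(1\wedge|u|)$ of $2\pi\Z$ form a set of volume at most $1/(4M)$, if $c$ is small. This set has probability at most $1/4$, and the first bound follows. Next, $\varphi_f$ is Lipschitz. If $|u|\ge2$, then $|\varphi_f|\ge|\varphi_f(u)|/2$ on the ball of radius $c|\varphi_f(u)|$ around $u$. Hence $|\varphi_f(u)|^{d+2}|u|^{2s}\le C\|f\|_{H^s}^2$, which is the second bound.

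3) The formula is a geometric series, and $|1-q\varphi_f|\ge1-q$. Choose $t\in(0,1/M)$ so that $q_0\sup_{f\in\cF}\E[e^{t|\xi_1|}]<1$. Summing the bounds $f^{\star k}(x)\le Me^{-t|x|}\,\E[e^{t|\xi_1|}]^{k-1}$ gives $f_q(x)\le Ce^{-t|x|}$.

4) Let $b=b_f$. Part 2) and $\|\varphi_f\|_2\le C$ give $\|f^{\star k}\|_\infty\le Ck^{-d/2}$. We claim that
$$\PP(|S_k|\le\sqrt d)\le Ck^{-d/2}(1+k|b|^2)^{-1}.$$
This is clear if $k=1$ or $k|b|\le2\sqrt d$, since then $k|b|^2\le C$. Otherwise, on this event one of the two halves of $S_k$ is at distance at least $k|b|/4$ from its mean. By Chebyshev's inequality this has probability at most $C/(k|b|^2)$. Conditioning on that half and using the density bound for the other half proves the claim.

Now fix a unit cube and a block of $\lfloor\nu\rfloor+1$ consecutive times. By the Markov property at the first visit, the expected number of visits of $(S_k)$ to the cube during the block is at most $\sum_{0\le k\le\nu}\PP(|S_k|\le\sqrt d)\le CG_b(\nu)$. It remains to sum over cubes and blocks, whose weights decay exponentially. \qed

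\begin{thebibliography}{99}

\bibitem{Barkai} E. Barkai (2002). CTRW pathways to the fractional diffusion equation. \emph{Chemical Physics} 284, 13--27. arXiv:cond-mat/0108024.

\bibitem{BMP} D. Belomestny, E. Morozova and V. Panov (2024). Decompounding under general mixing distributions. arXiv:2405.05419.

\bibitem{Besag} J. Besag (1974). Spatial interaction and the statistical analysis of lattice systems. \emph{J. Roy. Statist. Soc. B} 36, 192--236.

\bibitem{BP} M. B{\o}gsted and S. M. Pitts (2010). Decompounding random sums: a nonparametric approach. \emph{Ann. Inst. Statist. Math.} 62, 855--872.

\bibitem{BG} B. Buchmann and R. Gr\"ubel (2003). Decompounding: an estimation problem for Poisson random sums. \emph{Ann. Statist.} 31, 1054--1074.

\bibitem{CD} F. Comte and C. Duval (2018). Statistical inference for renewal processes. \emph{Scand. J. Statist.} 45, 164--193.

\bibitem{Du} C. Duval (2012). Nonparametric estimation of a renewal reward process from discrete data. arXiv:1207.1611.

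\bibitem{Du14} C. Duval (2014). When is it no longer possible to estimate a compound Poisson process? \emph{Electron. J. Statist.} 8, 274--301.

\bibitem{DH} C. Duval and M. Hoffmann (2011). Statistical inference across time scales. \emph{Electron. J. Statist.} 5, 2004--2030.

\bibitem{DK} C. Duval and J. Kappus (2018). An adaptive procedure for Fourier estimators: illustration to deconvolution and decompounding. arXiv:1802.05104.

\bibitem{Er} K. B. Erickson (1973). The strong law of large numbers when the mean is undefined. \emph{Trans. Amer. Math. Soc.} 185, 371--381.

\bibitem{vE} B. van Es, S. Gugushvili and P. Spreij (2007). A kernel type nonparametric density estimator for decompounding. \emph{Bernoulli} 13, 672--694.

\bibitem{MS} M. M. Meerschaert and H.-P. Scheffler (2004). Limit theorems for continuous-time random walks with infinite mean waiting times. \emph{J. Appl. Probab.} 41, 623--638.

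\bibitem{MW} E. W. Montroll and G. H. Weiss (1965). Random walks on lattices. II. \emph{J. Math. Phys.} 6, 167--181.

\bibitem{Nem} A. Nemirovski (2000). Topics in non-parametric statistics. In \emph{Lectures on Probability Theory and Statistics (Saint-Flour, 1998)}, Lecture Notes in Math. 1738. Springer.

\bibitem{Tsy} A. B. Tsybakov (2009). \emph{Introduction to Nonparametric Estimation}. Springer.

\end{thebibliography}

\end{document}
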